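\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}[1]{\mathcal{H}^{#1}}
\newcommand{\CC}[1]{\mathcal{C}_\delta^{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Sharp Furstenberg estimates for zero dimensional gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar set is an $F_{\h\g}$-set if, for a set of directions of positive
$\HH{\g}$ measure, it meets a line with each of those directions in positive
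$\HH{\h}$ measure. Assume that $\log\h(r)/\log r$ and $\log\g(r)/\log r$ are
nondecreasing. We show that, up to an arbitrarily small power, the optimal
dimension function for this class is $\max\{\h\g,\h\sqrt{\h\g}\}$ if and only if
a Dini condition holds. For power functions the lower bound is the theorem of
Ren and Wang. The new range is the zero dimensional one, which requires a
Furstenberg estimate that is uniform as both exponents tend to $0$. In
particular, a conjecture of Molter and Rela on logarithmic Furstenberg sets
holds, and the sharp exponent is $2$ rather than $3/2$. The monotonicity
assumption cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of Furstenberg sets when both the directions and
the fibres are measured by general Hausdorff measures. A \emph{dimension
function} is a nondecreasing, right continuous $h:[0,\infty)\to[0,\infty)$
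vanishing only at $0$. Its Hausdorff measure and content are $\HH{h}$ and
$\HH{h}_\infty$. We write $g\prec h$ if $h(r)/g(r)\to0$ as $r\to0$, and call $h$
\emph{zero dimensional} if $h\prec r^\alpha$ for all $\alpha>0$.

\begin{definition}[\cite{MR12}]
A set $E\subset\R^2$ is an \emph{$F_{\h\g}$-set} if there is a set $L$ of
directions with $\HH{\g}(L)>0$ such that each $e\in L$ is the direction of a
segment $\ell_e$ with $\HH{\h}(E\cap\ell_e)>0$.
\end{definition}

Molter and Rela \cite{MR12}, extending \cite{Wo,MR10}, bounded such sets from
below by the functions $\h^2\g/r$ and $\h\sqrt{\g}$, up to a gap. The second
bound assumes $\h(r)\lesssim r^\alpha$. For $\h=\log^{-\theta}(1/r)$ and
$\g=r^\beta$ they proved $\dim E\ge\beta/2$. For $\h=\g=1/\log(1/r)$ they
conjectured that $\log^{-3/2}(1/r)$ is an appropriate dimension function, up to
a logarithmic gap \cite[Section 4]{MR12}.

The case of power functions has since been settled. Building on Orponen and
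Shmerkin \cite{OS}, Ren and Wang \cite[Theorem 1.1]{RW} proved that if $E$ meets
every line of a $\beta$-dimensional family in dimension at least $\alpha$, where
$\alpha\in(0,1]$ and $\beta\in(0,2]$, then
\begin{equation}\label{eq:RW}
\dim E\ge\min\Big\{\alpha+\beta,\ \frac{3\alpha+\beta}{2},\ \alpha+1\Big\}.
\end{equation}
The discretized form of \eqref{eq:RW} is known to be uniform while $\alpha$
stays away from $0$; see \cite[Theorem 1.1]{OS26}. Recent variants
\cite{OS26,CSWZ} also concern fixed positive exponents. These results give no
information when $\h$ and $\g$ are zero dimensional. Our purpose is to obtain
the sharp estimate in that range.

\subsection{Regular dimension functions}

\begin{definition}
A continuous dimension function $h$ is \emph{regular} if
$\alpha_h(r)=\log h(r)/\log r$ is nondecreasing and at most $1$ on some interval
$(0,r_0]$.
\end{definition}

Examples are $r^\alpha$ and $\exp(-\log^\alpha(1/r))$ for $0<\alpha\le1$, and all
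negative powers of $\log(1/r)$ or of $\log\log(1/r)$. We take regular functions
to be constant and less than $1$ on $[r_0,\infty)$, which does not affect the
measures. Then $h(r)/r$ is nonincreasing, and
\begin{equation}\label{eq:reg}
h(r)\le r^{\alpha_h(\delta)}\qquad\text{whenever }\delta\le r_0,\ r\ge\delta.
\end{equation}
Given regular $\h$ and $\g$, put
\[
\varphi=\max\big\{\h\g,\ \h\sqrt{\h\g}\big\}.
\]
For large $j$, let $l_j$ be the largest $r$ with $\g(r)=2^{-j}$. Our Dini
condition is
\begin{equation}\label{eq:D}
\sum_i\h(l_{2^i})<\infty. \tag{D}
\end{equation}
It is very mild. For example, it holds if $\h\le\g^c$ for some $c>0$.

\begin{theorem}[$\h\g\to\varphi$]\label{thm:main}
Let $\h$ and $\g$ be regular.
\begin{enumerate}
\item[(a)] If \eqref{eq:D} holds, then $\HH{\varphi^\gamma}(E)=\infty$ for every
$F_{\h\g}$-set $E$ and every $\gamma\in(0,1)$.
\item[(b)] For every dimension function $\chi\succ\varphi$ there is an
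$F_{\h\g}$-set $E$ with $\HH{\chi}(E)=0$.
\item[(c)] If \eqref{eq:D} fails, there is an $F_{\h\g}$-set $E$ with
$\HH{\varphi^\gamma}(E)=0$ for every $\gamma>0$.
\end{enumerate}
\end{theorem}

Applying (b) with $\chi=\varphi/\log(1/\varphi)$, we obtain two exact statements.

\begin{corollary}
Let $\psi$ be regular and zero dimensional, and let $\alpha,\beta>0$. The least
value of $\inf\{\gamma:\HH{\psi^\gamma}(E)=0\}$ over all
$F_{\psi^\alpha\psi^\beta}$-sets $E$ is
$\min\{\alpha+\beta,\frac{3\alpha+\beta}{2}\}$.
\end{corollary}

For $\psi=1/\log(1/r)$ and $\alpha=\beta=1$ this value is $2$. So the conjecture
of \cite{MR12} holds with no gap, and with any exponent below $2$ in place of
$3/2$.

\begin{corollary}
Let $\h$ be regular and zero dimensional, and let $\g=r^\beta$ with
$0<\beta\le1$. The least Hausdorff dimension of an $F_{\h\g}$-set is $\beta/2$
if $\int_0\frac{\h(r)\,dr}{r\log(1/r)}<\infty$, and it is $0$ otherwise.
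\end{corollary}

The main ingredient is a form of the Ren--Wang estimate in which the loss is
small compared with the exponents, however small these are. Let $|A|_\delta$ be
the $\delta$-covering number of $A$, and let $\CC{a}(A)$ be the infimum of
$\sum_i\max\{\diam U_i,\delta\}^a$ over all countable coverings of $A$.

\begin{theorem}\label{thm:disc}
Given $s,t,\e>0$ there is $\eta>0$ such that the following holds whenever
$0<\kappa\le\eta$ and $N:=\delta^{-\kappa}\ge1/\eta$. Let $E\subset[-2,2]^2$ and
$\Lambda\subset[-1,1]^2$ satisfy $\CC{\kappa t}(\Lambda)\ge N^{-\eta}$ and
\[
\CC{\kappa s}\big(\{x:(x,\theta x+b)\in E\}\big)\ge N^{-\eta}
\qquad\text{for all }(\theta,b)\in\Lambda.
\]
Then $|E|_\delta\ge N^{s+\min\{t,(s+t)/2\}-\e}$.
\end{theorem}

The proof of Theorem \ref{thm:disc} does not use \eqref{eq:RW}. It does follow
the strategy of \cite{OS} in reducing the regular scales to an asymmetric
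sum-product estimate. That estimate needs a new proof here, and the Fourier
analysis of \cite{RW} is replaced by a crossing number argument. The method is
not quantitative. We do not know whether $\varphi^\gamma$ in Theorem
\ref{thm:main}(a) can be replaced by $\varphi\log^C(1/\varphi)$, and for two
power functions part (a) is just \eqref{eq:RW}.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:abc} proves the
sum-product bound and Section \ref{sec:inc} proves Theorem \ref{thm:disc}. Part
(a) of Theorem \ref{thm:main} is deduced in Section \ref{sec:lower}, and parts
(b) and (c) are proved in Section \ref{sec:small}. Section \ref{sec:irr} shows
that regularity cannot be omitted.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$. For a set $Y$ of reals,
$kY$ is the $k$-fold sumset and $\xi\cdot Y$ is a dilate. A
\emph{$K$-approximate group} is a symmetric set $Y\ni0$ such that $2Y$ is covered
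by $K$ translates of $Y$. Apart from \eqref{eq:RW} and Ruzsa's triangle
inequality, we quote three results. The first is part of the asymmetric
Balog--Szemer\'edi--Gowers theorem.

\begin{proposition}[{\cite[Theorem 2.35]{TV}}]\label{pro:bsg}
For each $\e>0$ there is $C$ with the following property. Let $A,B\subset\Z$ be
finite and nonempty, let $K\ge2$, and suppose
$\|1_A*1_B\|_2^2\ge K^{-1}\#A(\#B)^2$. Put $K'=CK^C(\#A)^\e$. Then there is a
$K'$-approximate group $H$ with $\#H\le K'\#A$, a translate of which contains at
least $\#B/K'$ elements of $B$.
\end{proposition}

\begin{proposition}[Sz\'ekely \cite{Sz}]\label{pro:cross}
If a multigraph has $n$ vertices, $m\ge5\mu n$ edges and edge multiplicities at
most $\mu$, then each of its plane drawings has $\gtrsim m^3/(\mu n^2)$
crossings.
\end{proposition}

\begin{proposition}[Mass transference \cite{BV}]\label{pro:mtp}
Let $h$ be a continuous dimension function with $h(r)/r$ nonincreasing, let
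$C>0$, and let $r_i\to0$. If every point of some interval lies in infinitely
many of the intervals $B(x_i,Ch(r_i))$, then
$\HH{h}(\limsup_iB(x_i,r_i))>0$.
\end{proposition}

To avoid repeated pigeonholing we use Hrushovski's coarse dimension
\cite{Hr,BB}. It plays the role that Kolmogorov complexity plays in \cite{LS}.

Until the end of Section \ref{sec:inc} we work in a sufficiently saturated
nonstandard extension. Sets are internal and ``finite'' means hyperfinite. The
word ``bounded'' and the symbols $O(\cdot)$, $\lesssim$ refer to standard
constants. Exponents of $N$ and $\delta$ are standard unless stated otherwise.
We fix an infinite $N$ and a number $\delta>0$ such that
\begin{equation}\label{eq:zero}
N^C\le\delta^{-r}\qquad\text{for all standard }C,r>0,
\end{equation}
and a tuple $e_0$ of parameters that includes $N$ and $\delta$.

An object is \emph{definable over} a tuple $e$ if it is the value at $(e_0,e)$ of
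the extension of a standard function. Standard choice functions are allowed, so
selections can always be made definably. Put
\[
d(a|e)=\inf\{\st\log_N\#D:\ a\in D,\ D\text{ finite and definable over }e\},
\]
where $\st$ is the standard part, and put $I(a;b|e)=d(a|e)-d(a|b,e)\ge0$. An
empty $e$ is omitted. We only use tuples for which these quantities are finite.
We say that $e$ \emph{determines} $a$ if $a$ lies in a set of bounded cardinality
definable over $e$. In that case $d(a|e)=0$. We write
$[a]_x=\delta^x\lfloor a/\delta^x\rfloor$, coordinatewise.

A \emph{copy} of $a$ over $e$ is a tuple $a'$ such that $(e_0,e,a')$ and
$(e_0,e,a)$ belong to the same standard sets, and $d(a'|a,e)=d(a|e)$. Thus $a'$
satisfies the same relations with $e$ as $a$ does, and $I(a;a'|e)=0$.

\begin{lemma}\label{lem:d}
\begin{enumerate}
\item $d(a,b|e)=d(a|e)+d(b|a,e)$. Hence $I$ is symmetric and obeys the usual
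chain rule.
\item A nonempty finite set $D$ definable over $e$ contains an $a$ with
$d(a|e)=\st\log_N\#D$. Every $a$ has a copy over $e$.
\item If $(a,e)$ determines $\omega$ and $a'$ is a copy of $a$ over
$(\omega,b,e)$, then $I(b;a,a'|e)\le2I(b;a|e)$.
\item If $d([a]_x|e)>0$ and $a'$ is a copy of a tuple $a$ over $e$, then
$|a-a'|\ge\delta^x$. The same holds for each coordinate separately.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\le$, let $a\in D$ and $b\in D'(a)$ with $\#D'(a)\le N^q$. Then $(a,b)$
lies in the definable set
$\{(\tilde a,\tilde b):\tilde a\in D,\ \#D'(\tilde a)\le N^q,\
\tilde b\in D'(\tilde a)\}$.
For $\ge$, let $(a,b)\in W$ and $q<d(b|a,e)$. The fibre of $W$ over $a$ has at
least $N^q$ elements. The points with this property form a definable set with at
most $N^{-q}\#W$ elements.

(2) If $q<\st\log_N\#D$, boundedly many sets of cardinality at most $N^q$ cannot
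cover $D$. By saturation, some $a\in D$ avoids all such sets definable over $e$,
for all such $q$. To obtain a copy, argue likewise with the sets that are
definable over $e$ and contain $a$, avoiding the sets definable over $(a,e)$ of
cardinality at most $N^q$, $q<d(a|e)$.

(3) We have
$I(b;a'|a,e)\le d(a|\omega,e)-d(a|\omega,b,e)\le I(b;a|e)$. Now add $I(b;a|e)$.

(4) Otherwise $a$ would determine $[a']_x$.
\end{proof}

\section{The sum-product bound}\label{sec:abc}

The following is a zero dimensional counterpart of the $ABC$ theorem of
\cite{OS}. The halving device in Step 2 is borrowed from \cite{GKZ}. The
recursion in which it is used is modelled on the sum-and-intersection proofs of
Kneser's theorem.

\begin{proposition}\label{pro:abc}
Given $\beta,s,\e>0$ there is $\eta>0$ with the following property. Let $w>0$ be
standard, and let $a,b,c$ be bounded numbers such that
\begin{enumerate}
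\item[(i)] $I([a]_w;[b]_w|e)\le\eta w$ and $I([a]_w,[b]_w;c|e)\le\eta w$;
\item[(ii)] $d([a+cb]_w|c,e)\le d([a]_w|e)$;
\item[(iii)] $d([b]_y|e)\ge\beta y$ for $0\le y\le w$;
\item[(iv)] either $d([c]_{y'}|[c]_y,e)\ge s(y'-y)-\eta w$ for all
$0\le y\le y'\le w$, or $d([c]_{w/2}|e)\ge(\beta+s+1)w$.
\end{enumerate}
Then $d([a]_w|e)\ge(\beta+s-\e)w$.
\end{proposition}

\begin{proof}
Replacing $(N,\delta)$ by $(N^w,\delta^w)$, we may take $w=1$. We round $a$ and
$b$ to $\delta\Z$ and absorb $e$ into $e_0$. Put $\alpha=d(a)$. We may assume
$\alpha\le\beta+s$. Fix a small $\rho>0$ and a large integer $n$, and set
\[
r=\frac{\rho^2}{2n+2},\qquad s'=s(1-3\rho).
\]
In this proof $o(1)$ is a standard quantity that tends to $0$ with $\eta$,
uniformly for fixed $\beta,s,\rho,n$. Write $\|W\|=\st\log_N|W|_\delta$.

Call a pair $(Y,z)$ \emph{admissible} if $Y$ is a definable
$N^{o(1)}$-approximate group, $z$ is bounded with $d(z)<\infty$, $cz\in Y$, and
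$I(z;c)=o(1)$. Then $\|kY\|\le\|Y\|+o(1)$ for each fixed $k$. We also note that
if $W$ and $z$ are definable over $e'$, then
\begin{equation}\label{eq:base}
cz\in W\text{ and }|z|\gtrsim\delta^y\quad\Longrightarrow\quad
\|W\|\ge d([c]_{1-y}|e'),
\end{equation}
because $z$ and $[cz]_1$ determine $[c]_{1-y}$.

\smallskip
\emph{Step 1. There is an admissible pair with $\|Y\|\le\alpha+o(1)$ and
$d([z]_\rho|c)\ge\beta\rho-o(1)$.}

Let $(a',b')$ be a copy of $(a,b)$ over $(c,[a+cb]_1)$. Put $z=b-b'$ and
$g=a'-a$, so that $g=cz+O(\delta)$. By (i) and (ii),
$d(a',b'|a,b,c)\ge d(b)-2\eta$. Since $(a,b,b',c)$ determines $a'$, we get
\[
d(a,b,b',c)\ge d(a)+d(b)+d(b')+d(c)-4\eta.
\]
So these four numbers are independent up to $4\eta$. In particular
$I(z;c)\le4\eta$, $d([z]_\rho|c)\ge\beta\rho-4\eta$, and
$d(a|g)\ge\alpha-4\eta$.

Take a definable $A\subset\delta\Z$ with $a\in A$ and $\#A\le N^{\alpha+\eta}$.
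Then $a'\in A$, so $a\in A\cap(A-g)$. Hence $g$ belongs to
\[
\Sigma=\{\tilde g:\ \#(A\cap(A-\tilde g))\ge N^{-6\eta}\#A\}.
\]
By Cauchy--Schwarz, every $B\subset\Sigma$ satisfies
$\|1_A*1_B\|_2^2\ge N^{-12\eta}\#A(\#B)^2$. Apply Proposition \ref{pro:bsg}
repeatedly to the part of $\Sigma$ not yet covered. This covers $\Sigma$ by a
definable list of $N^{o(1)}$ sets $g_i+H_i$, where $H_i$ is an
$N^{o(1)}$-approximate group with $\#H_i\le N^{\alpha+o(1)}$. Add to $e_0$ an
index $i$ with $g\in g_i+H_i$. This changes every dimension by $o(1)$. The set
$Y=H_i+\{0,\pm g_i\}+[-C\delta,C\delta]$, with $C$ large, is as required.

Since $d([z]_\rho)>0$, we have $|z|\ge\delta^\rho$. Under the second alternative
in (iv), \eqref{eq:base} would give $\alpha\ge\beta+s+1-o(1)$, contrary to our
assumption. So the first alternative holds.

\smallskip
\emph{Step 2. If $(Y,z)$ is admissible, $y\le2\rho$ and $d([z]_y|c)>0$, then
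there is an admissible pair $(\hat Y,\hat z)$ with}
\[
\|\hat Y\|\le2\|Y\|-s'+o(1),\qquad d([\hat z]_{y+2r}|c)\ge2\,d([z]_y|c).
\]

Take a definable $X\ni z$ with $\#X\le N^{O(1)}$, and put
$W_\xi=2Y\cap(\xi\cdot2Y)$. Let $Q$ be the set of $\xi\in[\frac12,3]$ that have
the form $(z_1-z_2)/(z_3-z_4)$ with $z_i\in X$ and satisfy
$|W_\xi|_\delta\ge N^{s'}$. By \eqref{eq:base}, $\|Y\|\ge s(1-2\rho)-o(1)>s'$, so
$1\in Q$.

Suppose that $(\xi_0+1)/2$ and $(\xi_0+2)/2$ were within $\delta^r$ of $Q$ for
every $\xi_0\in Q$. By induction, every dyadic rational in $[1,2)$ would be
within $2\delta^r$ of $Q$. This contradicts \eqref{eq:zero}, since
$\#Q\le N^{O(1)}$. So there are definable $\xi_0\in Q$ and $j\in\{1,2\}$ such
that
\[
\xi=\tfrac12(\xi_0+j)\in[\tfrac34,\tfrac52]\quad\text{satisfies}\quad
\operatorname{dist}(\xi,Q)>\delta^r.
\]
Let $z'$ be a copy of $z$ over $c$, and put $\hat Y=Y+\xi\cdot Y$ and
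$\hat z=z+\xi z'$. This pair is admissible by Lemma \ref{lem:d}(3). Moreover
$\hat Y\subset\frac12\cdot(4Y+\xi_0\cdot Y)$, and Ruzsa's triangle inequality
gives
\[
|4Y+\xi_0\cdot Y|_\delta\,|W_{\xi_0}|_\delta
\lesssim|4Y+W_{\xi_0}|_\delta\,|\xi_0\cdot Y-W_{\xi_0}|_\delta
\lesssim|6Y|_\delta\,|3Y|_\delta.
\]
This proves the bound on $\|\hat Y\|$.

Let $\omega=[\hat z]_{y+2r}$, and suppose that $d([z']_y|\omega,c)>0$. Take a copy
$(z_2,z_2')$ of $(z,z')$ over $(\omega,c)$. Then $|z'-z_2'|\ge\delta^y$ by Lemma
\ref{lem:d}(4), while $|z-z_2+\xi(z'-z_2')|\le\delta^{y+2r}$. Hence
$\xi_1=(z-z_2)/(z_2'-z')$ is within $\delta^{2r}$ of $\xi$, and
$|z-z_2|\gtrsim\delta^y$. Also $c(z-z_2)\in W_{\xi_1}$, and
$I(c;z,z',z_2,z_2')=o(1)$ by Lemma \ref{lem:d}(3). Now \eqref{eq:base} gives
$\|W_{\xi_1}\|\ge s(1-2\rho)-o(1)>s'$. Thus $\xi_1\in Q$, which contradicts the
choice of $\xi$.

Therefore $d([z']_y|\omega,c)=0$. Since $\omega$ and $[z']_y$ determine $[z]_y$,
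we obtain $d(\omega|c)\ge d([z]_y,[z']_y|c)=2\,d([z]_y|c)$.

\smallskip
\emph{Step 3. Conclusion.} Apply Step 2 $n$ times. With $y=\rho+2nr$, we get an
admissible pair such that
\begin{equation}\label{eq:iter}
\|Y\|\le s'+2^n(\alpha-s')+o(1),\qquad d([z]_y|c)\ge2^n\beta\rho-o(1).
\end{equation}
Put $\sigma=y+2r=\rho+\rho^2$ and $m=\lfloor1/\sigma\rfloor$, so that
$m\rho\ge1-2\rho$. For $0\le j<m$, let $c'$ be a copy of $c$ over
$(z,[c]_{j\sigma})$. By (iv) and Lemma \ref{lem:d},
\[
\delta^{j\sigma+r}\le|c-c'|\le\delta^{j\sigma},\qquad I(z;c,c')=o(1).
\]
The number $(c-c')z$ lies in $2Y$ and is $O(\delta^{j\sigma})$. Its rounding at
scale $\delta^{j\sigma+r+y}=\delta^{(j+1)\sigma-r}$, together with $c$ and $c'$,
determines $[z]_y$. So $2Y$ contains a $\delta^{(j+1)\sigma-r}$-separated set
$Z_j$ of numbers of size $O(\delta^{j\sigma})$, with
$\#Z_j\ge N^{2^n\beta\rho-o(1)}$.

The sums $\zeta_0+\dots+\zeta_{m-1}$ with $\zeta_j\in Z_j$ are
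$\delta$-separated and lie in $2mY$. Hence $\|Y\|\ge m2^n\beta\rho-o(1)$.
Comparing with \eqref{eq:iter},
\[
\alpha\ge s(1-3\rho)+\beta(1-2\rho)-2^{-n}s-o(1).
\]
It remains to choose $\rho$, $n$ and $\eta$, in this order.
\end{proof}

\section{The incidence bound}\label{sec:inc}

We identify $\ell=(\theta,\iota)$ with the line of slope $\theta$ and intercept
$\iota$. Theorem \ref{thm:disc} will follow by duality from the next statement.

\begin{theorem}\label{thm:info}
Let $s,t>0$. Let $p=(p_1,p_2)$ and $\ell=(\theta,\iota)$ be bounded points of
$\delta\Z^2$ with $d(p,\ell)<\infty$ and $p_2=\theta p_1+\iota+O(\delta)$. Suppose
that $d([p]_x)\ge tx$ and $d([\theta]_x|p)\ge sx$ for $0\le x\le1$. Then
$I(p;\ell)\ge\min\{t,\frac{s+t}{2}\}$.
\end{theorem}

We use the nondecreasing functions
\[
f(x)=d([p]_x),\quad u(x)=d([p]_x|\ell),\quad v(x)=I([p]_x;\ell),\quad
S(x)=d([\theta]_x|p).
\]
They vanish at $0$, and $f=u+v$. The aim is to show that, from the first point
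at which $u$ grows, $f-2u$ grows at an average rate of at least $s$. The first
lemma deals with the singular part of $u$ and with the intervals where $u$ is
constant. Crossing numbers were applied to tubes earlier in \cite{FGR}.

\begin{lemma}\label{lem:three}
Let $0\le x<x'<x''\le1$.
\begin{enumerate}
\item[(i)] $f(x')-f(x)\le2(v(x'')-v(x))$.
\item[(ii)] If $u(x)<u(x')$, then $v(x'')-v(x)\ge S(x''-x')$.
\item[(iii)] If $u(x)<u(x')=u(x'')$ and $x'-x<y<x''-x'$, then
\[
f(x'')-f(x)\ge2(u(x')-u(x))+S(y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we add $[p]_x$ to $e_0$, without changing the meaning of
$f,u,v,S$. Put $q=[p]_{x''}$. Then $d(q)$, $d(q|\ell)$ and $I(q;\ell)$ are the
increments of $f$, $u$ and $v$ from $x$ to $x''$. Let $\ell'=(\theta',\iota')$ be
a copy of $\ell$ over $q$. Both lines pass within $O(\delta^{x''})$ of $q$. By
Lemma \ref{lem:d}(4), $|\theta-\theta'|\ge\delta^r$ for every standard $r>0$.

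(i) The pair $(\ell,\ell')$ determines $[p]_{x'}$. Hence
$d([p]_{x'})\le I(q;\ell,\ell')\le2I(q;\ell)$.

(ii) Let $q'$ be a copy of $q$ over $\ell$. Then $|q-q'|\ge\delta^{x'}$, so
$(q,q')$ determines $[\theta]_{x''-x'}$. Hence
\[
S(x''-x')\le I(\ell;q'|q)\le d(q')-d(q'|\ell,q)=I(q;\ell).
\]

(iii) Put $F=d(q)$, $D=d(\ell)$ and $\rho=d(q|\ell)=d([p]_{x'}|\ell)>0$. Let
$\ell^*$ consist of $[\theta]_y$ and the height of $\ell$ above $[p_1]_x$,
rounded at scale $\delta^{x+y}$. Since $x+y>x'$, the pair $(\ell^*,\ell'^*)$
determines $[p]_{x'}$. So $\rho\le d([p]_{x'}|\ell^*)\le d(\ell^*)$, and we have
\[
d(\ell|\ell^*)\le D-\rho,\qquad d(\ell|q,[\theta]_y)\le D+\rho-F-S(y).
\]
Fix a small standard $\eta>0$. By the definition of $d$, there is a definable
bipartite graph between a set $P$ of points and a set $T$ of lines, having
$(q,\ell)$ as an edge, with these properties:
\begin{itemize}
\item the points are within $O(\delta^x)$ of $[p]_x$, the slopes are bounded, and
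each line passes within $O(\delta^{x''})$ of its neighbours;
\item $\#P\le N^{F+\eta}$ and $\#T\le N^{D+\eta}$;
\item at most $N^{D-\rho+\eta}$ lines share a value of $\ell^*$;
\item at most $\mu=N^{D+\rho-F-S(y)+\eta}$ neighbours of a point share a value of
$[\theta]_y$.
\end{itemize}
Discard the lines whose neighbours meet fewer than $N^{\rho-\eta}$ grid squares of
side $\delta^{x'}$. The line $\ell$ remains, so $\#T\ge N^{D-\eta}$. On each
remaining line choose $\lceil N^{\rho-2\eta}\rceil$ neighbours with
$\delta^{x'}$-separated abscissas, and join consecutive ones by segments. This
gives a multigraph on $P$ with at least $N^{D+\rho-O(\eta)}$ edges. An edge
determines the slope of its line up to $O(\delta^{x''-x'})$, which is less than
$\delta^y$. So the multiplicities are $O(\mu)$.

Move the vertices slightly into general position and draw parallel edges side by
side. If the slopes of two lines differ by at least $\delta^y$, their paths can
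meet only above an interval of length $O(\delta^{x''-y})\le\delta^{x'}$, so they
cross $O(1)$ times. Any other two paths cross $O(N^\rho)$ times. They cross at
all only if their values of $\ell^*$ are within $O(1)$ grid steps of each other,
which happens for $O(N^{2D-\rho+2\eta})$ pairs. So there are at most
$N^{2D+O(\eta)}$ crossings.

Since $S(y)>0$, the number of edges is much larger than $\mu\#P$. Proposition
\ref{pro:cross} yields
\[
3(D+\rho)\le\big(D+\rho-F-S(y)\big)+2F+2D+O(\eta).
\]
Letting $\eta\to0$ gives $F\ge2\rho+S(y)$.
\end{proof}

The second lemma deals with the absolutely continuous part of $u$.

\begin{lemma}\label{lem:ac}
For almost every $x\in(0,1)$ with $u'(x)>0$, we have $f'(x)\ge2u'(x)+s$.
\end{lemma}

\begin{proof}
If $S(0+)>0$, Lemma \ref{lem:three}(ii) shows that $v$ is not differentiable at
any point where $u'>0$, and there is nothing to prove. So assume $S(0+)=0$. Fix
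$\beta>0$, $0<\e<s/2$ and $J=[x_1,x_2]\subset(0,1)$, and put
$\Omega=J\cap\{u'>\beta\}$. By Lebesgue differentiation it suffices to prove
\begin{equation}\label{eq:goal}
f(x_2+)-f(x_1)\ge(2\beta+s-2\e)\,|\Omega|.
\end{equation}
Take $\eta\le\e$ from Proposition \ref{pro:abc}, and let $\zeta>0$. The function
$y\mapsto d([\theta]_y)$ is monotone and bounded. So we can fix an arbitrarily
small $k\in(0,1-x_2)$ with $d([\theta]_k|[\theta]_y)\le\eta\zeta$ for all
$0<y<k$. For real $x,z$ put
\[
\bar\theta=[\theta]_k,\qquad \tau=p_2-\bar\theta p_1,\qquad
G(x,z)=d([p]_x,[\tau]_z|\bar\theta).
\]
Given $0<w\le y$, write $z=x+y$ and $e_x=(\bar\theta,[p]_x,[\tau]_z)$. For most
$x\in\Omega$ we shall apply Proposition \ref{pro:abc} over $e_x$.

\smallskip
\emph{Independence of the coordinates.} Let
$\Psi(x,z)=G(z,z)-G(x,z)$ and $\Gamma(y)=\int_\R\Psi(x,x+y)\,dx$. The function
$f$ is constant on $(-\infty,0]$ and on $[1,\infty)$, and
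$0\le\Psi(x,z)\le f(z)-f(x)$. Hence $0\le\Gamma(y)\le f(1)y$. The nonnegative
quantity $i_1(x)=I([p]_{x+w};[\tau]_{z+w}|e_x)$ equals
\[
\Psi(x,z)+\Psi(x+w,z+w)-\Psi(x+w,z)-\Psi(x,z+w).
\]
Therefore $\int i_1=2\Gamma(y)-\Gamma(y-w)-\Gamma(y+w)$. It follows that $\Gamma$
is concave, with $\Gamma'(0+)$ finite, and that
$\int i_1\le w\,(\Gamma'(0+)-\Gamma'(2y-))$. So there is $y_1\in(0,k/2)$ such
that
\begin{equation}\label{eq:i1}
\int i_1\le\eta\zeta w\qquad\text{whenever }0<w\le y<y_1.
\end{equation}
Decreasing $y_1$, we may also assume that all $x\in\Omega$ outside a set of
measure $\zeta$ satisfy
\begin{equation}\label{eq:u}
u(x+w')-u(x)\ge\beta w'\qquad\text{for all }0\le w'\le y_1.
\end{equation}

\emph{Choice of $y$ and $w$.} If some $0<w\le y<y_1$ satisfy
\begin{equation}\label{eq:S1}
S(y+w/2)-S(y)\ge(\beta+s+1)w,
\end{equation}
we choose them. Otherwise $S$ is Lipschitz on $(0,y_1)$. Since $S(0+)=0$ and
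$S(y)\ge sy$, there is then $y<y_1$ with $S'(y)\ge s$. We choose $w\le y$ so small
that
\begin{equation}\label{eq:S2}
S(y+w'')-S(y+w')\ge s(w''-w')-\eta w\qquad(0\le w'\le w''\le w).
\end{equation}

\emph{A second direction.} Let $\ell'$ be a copy of $\ell$ over
$(p,[\theta]_y)$, and define $\theta',\bar\theta',\tau'$ from it. The function
$\Delta(x)=I([p]_x,[\tau]_{x+y};\bar\theta'|\bar\theta)$ is nondecreasing, and
$0\le\Delta\le d(\bar\theta'|\bar\theta)\le\eta\zeta$. Hence
\[
i_2(x):=I([p]_{x+w},[\tau]_{z+w};\bar\theta'|e_x)=\Delta(x+w)-\Delta(x)
\]
satisfies $\int i_2\le\eta\zeta w$. Together with \eqref{eq:i1}, this shows that
all $x\in\Omega$ outside a set of measure $3\zeta$ satisfy \eqref{eq:u} and
$i_1(x),i_2(x)\le\eta w$. Fix such an $x$ and define the bounded numbers
\[
a=\frac{\tau-[\tau]_z}{\delta^z},\qquad b=\frac{p_1-[p_1]_x}{\delta^x},\qquad
c=\frac{\bar\theta-\bar\theta'}{\delta^y}.
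\]
Over $e_x$, the objects $[a]_w$, $[b]_w$ and $c$ determine, and are determined
by, $[\tau]_{z+w}$, $[p]_{x+w}$ and $\bar\theta'$ respectively. For $b$ this uses
$w\le y$. We check the hypotheses of Proposition \ref{pro:abc}.

Hypothesis (i) is the bound on $i_1$ and $i_2$. For (ii), note that
\[
\tau'=\delta^z(a+cb)+[\tau]_z+(\bar\theta-\bar\theta')[p_1]_x.
\]
Thus $(c,e_x)$ determines $(\bar\theta',[p]_x,[\tau']_z)$. As $\ell'$ and $\ell$
satisfy the same relations with $p$,
\[
d([a+cb]_w|c,e_x)\le d([\tau']_{z+w}|\bar\theta',[p]_x,[\tau']_z)=d([a]_w|e_x).
\]
For (iii), $([p]_x,\ell)$ determines $e_x$, because
$\tau=\iota+(\theta-\bar\theta)p_1+O(\delta)$, $y\le k$ and $z\le1$. So
$d([b]_{w'}|e_x)\ge u(x+w')-u(x)\ge\beta w'$ for $w'\le w$. Finally, for
$0\le w'\le w''\le w$,
\[
d([c]_{w''}|[c]_{w'},e_x)\ge d([\theta']_{y+w''}|[\theta']_{y+w'},p,\ell)
=S(y+w'')-S(y+w').
\]
So (iv) follows from \eqref{eq:S1} or \eqref{eq:S2}.

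The proposition, together with (i) and (iii), now gives
\[
G(x+w,x+y+w)-G(x,x+y)=d([a]_w,[b]_w|e_x)\ge(2\beta+s-2\e)w.
\]
The left side is nonnegative for all $x$, and its integral over $J$ is at most
\[
w\big(G(x_2+w,x_2+y+w)-G(x_1,x_1+y)\big)\le w\big(f(x_2+k)-f(x_1)\big).
\]
Thus $f(x_2+k)-f(x_1)\ge(2\beta+s-2\e)(|\Omega|-3\zeta)$. Letting $k$ and $\zeta$
tend to $0$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:info}]
Define measures on $[0,1)$ by $\mu_f([0,x))=f(x-)$ and $\mu_u([0,x))=u(x-)$. Let
$x''\downarrow x'$ in Lemma \ref{lem:three}(i), at continuity points $x'$ of $f$.
This shows that $\nu=\mu_f-2\mu_u$ is a nonnegative measure.

If $\mu_u=0$, then $I(p;\ell)\ge v(1-)=f(1-)\ge t$. Otherwise, let $\Sigma$ be the
support of $\mu_u$ and $x_0=\min\Sigma$. We estimate $\nu$ on three kinds of
sets.

First, $\nu([0,x_0))=\mu_f([0,x_0))\ge tx_0$.

Next, let $(x_-,x_+)$ be a component of $[x_0,1)\setminus\Sigma$. Then
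$x_-\in\Sigma$ and $u$ is constant on $(x_-,x_+)$. Apply Lemma
\ref{lem:three}(iii) with $x\uparrow x_-$ (or $x=0$ if $x_-=0$),
$x'\downarrow x_-$, $x''\uparrow x_+$ and $y\uparrow x_+-x_-$. This gives
$\nu([x_-,x_+))\ge s(x_+-x_-)$.

Finally, $f'-2u'\ge s$ almost everywhere on $\Sigma$. Where $u'>0$ this is Lemma
\ref{lem:ac}. At a point $x\in\Sigma$ with $u'(x)=0$, apply Lemma
\ref{lem:three}(ii) to $x-\e r<x+\e r<x+r$. Letting $r\to0$ and then $\e\to0$
gives $f'(x)=v'(x)\ge s$.

The countably many points $x_-$ have Lebesgue measure zero, so the three
estimates can be added. We get $\nu([0,1))\ge tx_0+s(1-x_0)\ge\min\{s,t\}$, and
therefore
\[
2I(p;\ell)\ge2v(1-)=f(1-)+\nu([0,1))\ge t+\min\{s,t\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Suppose that the theorem fails for some $s,t,\e$. By transfer there is a
counterexample with $\eta$, and hence $\kappa$, infinitesimal. Then $N$ is
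infinite and \eqref{eq:zero} holds. Put $E$, $\Lambda$ and $\kappa$ into $e_0$.

Choose a maximal family of grid $\delta$-squares meeting $\Lambda$ such that every
grid square of side $r=2^j\delta\le1$ contains at most
$\lceil(r/\delta)^{\kappa t}\rceil$ of them. Let $P$ be the set of their lower
left corners. The maximal squares for which this bound is attained are disjoint
and cover $\Lambda$. So $N^{-\eta}\lesssim\delta^{\kappa t}\#P$, and hence
$\st\log_N\#P=t$. Choose $p\in P$ with $d(p)=t$. Since
$d(p|[p]_x)\le t(1-x)$, we have $d([p]_x)\ge tx$.

Select $(\theta_0,b_0)\in\Lambda$, definable over $p$ and within $O(\delta)$ of
$p$. The same construction in the fibre $\{x:(x,\theta_0x+b_0)\in E\}$ gives
$x_0\in\delta\Z$, within $O(\delta)$ of that fibre, with $d([x_0]_y|p)\ge sy$ for
$0\le y\le1$. Let $y_0=[\theta_0x_0+b_0]_1$ and $\ell=(-x_0,y_0)$. Then
$p_2=-x_0p_1+y_0+O(\delta)$, and $(x_0,y_0)$ is within $O(\delta)$ of $E$. In
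particular $d(\ell)$ is finite. By Theorem \ref{thm:info},
\[
\st\log_N|E|_\delta\ge d(\ell)=d(\ell|p)+I(p;\ell)\ge s+\min\{t,\tfrac{s+t}2\},
\]
which is a contradiction.
\end{proof}

\section{The lower bound for $F_{\h\g}$-sets}\label{sec:lower}

We return to the standard setting. The proof below only needs the family of
lines, rather than its set of directions, to have positive $\HH{\g}$ measure.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $\alpha_\h(0+)$ and $\alpha_\g(0+)$ are both positive, the claim follows from
\eqref{eq:RW}. So assume that one of them is $0$.

After a similarity and a countable decomposition, we may assume that
$E\subset[-2,2]^2$, and that there are $c>0$ and $\Lambda\subset[-1,1]^2$ with
$\HH{\g}_\infty(\Lambda)>c$ such that
\[
\HH{\h}_\infty\big(\{x:(x,\theta x+b)\in E\}\big)>c
\qquad\text{for all }(\theta,b)\in\Lambda.
\]
Suppose that $\HH{\varphi^\gamma}(E)<\infty$. Choose $\lambda>1$ and $\e>0$ with
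$\gamma\lambda<1-\e$. Put $N_k=\exp(\lambda^k)$, and choose $r_k$ with
$\varphi(r_k)=1/N_k$. For a large $k_0$, cover $E$ by sets $U_i$ with diameters in
$(0,r_{k_0}]$ and $\sum_i\varphi(\diam U_i)^\gamma\lesssim1$. Let $E_k$ be the
part of $E$ covered by the $U_i$ with diameters in $(r_{k+1},r_k]$. There are at
most $N_k^{1-\e}$ such sets. Write $F_k(\theta,b)=\{x:(x,\theta x+b)\in E_k\}$.

We shall find a summable sequence $(a_k)$, independent of the covering, and sets
$\Lambda_k$ such that
\begin{equation}\label{eq:ak}
\HH{\g}_\infty(\Lambda_k)\le a_k,\qquad
\HH{\h}_\infty(F_k(\theta,b))\le a_k\quad\text{for }
(\theta,b)\in\Lambda\setminus\Lambda_k.
\end{equation}
This is enough. Indeed, if $\sum_{k\ge k_0}a_k<c$, then some point of $\Lambda$
avoids every $\Lambda_k$, and its fibre has content less than $c$.

Fix $k$, and write $\delta=r_k$, $N=N_k$, $\h(\delta)=N^{-s}$ and
$\g(\delta)=N^{-t}$. By the definition of $\varphi$, we have
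$s+\min\{t,\frac{s+t}2\}=1$. In particular $1-s\le t\le2$ and $t\ge2-3s$.

\smallskip
\emph{Case 1: $s\ge1-\e/2$.} Every fibre has content at most
$N^{1-\e}\h(\delta)\le N^{-\e/2}$. Take $\Lambda_k=\emptyset$.

\smallskip
\emph{Case 2: $s\le\e/10$.} We use the two point count of \cite{Wo,MR12}. Let
$\Lambda_k$ be the set of $(\theta,b)\in\Lambda$ with
$\diam F_k(\theta,b)>\delta^{\e/10}$. Such a line meets two covering sets at
horizontal distance $\gtrsim\delta^{\e/10}$. Each such pair confines $(\theta,b)$
to a set of diameter $O(\delta^{1-\e/10})$. By \eqref{eq:reg},
\[
\HH{\g}_\infty(\Lambda_k)\lesssim N^{2-2\e}N^{-t(1-\e/10)}\le N^{-\e}.
\]
The remaining fibres have content at most $\h(r_k^{\e/10})$. Here
$\g(r_k^{\e/10})\le\exp(-\e\lambda^k/10)$, by \eqref{eq:reg} and $t\ge1$. So
\eqref{eq:D} shows that $\h(r_k^{\e/10})$ is summable over the indices of this
case.

\smallskip
\emph{Case 3: $\e/10<s<1-\e/2$.} Now $t>\e/2$. Define $\kappa$ by
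$N=\delta^{-\kappa}$. Then $\kappa=\alpha_\h(\delta)/s=\alpha_\g(\delta)/t$, which
tends to $0$ as $k\to\infty$ through the indices of this case. Round $s$ and $t$
down to multiples $s'$ and $t'$ of $\e/20$. Let $\eta$ work in Theorem
\ref{thm:disc}, with loss $\e/2$, for all the finitely many possible pairs
$(s',t')$. By \eqref{eq:reg}, $\HH{\h}_\infty\le\CC{\kappa s'}$ and
$\HH{\g}_\infty\le\CC{\kappa t'}$.

Let $\Lambda_k$ be the set of $(\theta,b)\in\Lambda$ with
$\HH{\h}_\infty(F_k(\theta,b))\ge N^{-\eta}$. If
$\HH{\g}_\infty(\Lambda_k)\ge N^{-\eta}$, Theorem \ref{thm:disc} gives
$|E_k|_\delta\ge N^{1-\e/10-\e/2}$. For large $k$ this contradicts
$|E_k|_\delta\lesssim N^{1-\e}$. So \eqref{eq:ak} holds with $a_k=N_k^{-\eta}$.
\end{proof}

\section{Small $F_{\h\g}$-sets}\label{sec:small}

The first construction is a variant of the lattice examples in \cite{Wo,MR13}.
For integers $A,M\ge2$, let
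\[
\mathcal L_{A,M}=\Big\{\Big(\frac{m+a\sqrt2}{AM},\frac aA\Big):a,m\in\Z\Big\},
\qquad X_M=\Big\{\frac{M}{j-\sqrt2}:M+2\le j\le2M+1\Big\}.
\]
The set $X_M$ has $M$ elements and is $1/M$-dense in $[\frac12,1]$.

\begin{lemma}\label{lem:lattice}
If $(\theta,b)\in\mathcal L_{A,M}$ and $x\in X_M$, then
$\theta x+b\in\frac{x}{AM}\Z$. There is an absolute constant $C$ such that
$\mathcal L_{A,M}$ meets every rectangle $J\times J'$ with $|J'|\ge2/A$ and
$|J||J'|\ge C/(A^2M)$.
\end{lemma}

\begin{proof}
We have $\theta x+b=x(m+aj)/(AM)$. The second claim holds because any $n$
consecutive multiples of $\sqrt2$ are $O(1/n)$-dense modulo $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We construct scales $\delta_k$ and step functions $b_k$ on $[0,1)$, starting from
$\delta_0=1$ and $b_0=0$. Take $\delta_k\le\delta_{k-1}/2$ very small. Cut $[0,1)$
into intervals $J$ on which $b_{k-1}$ is constant, with lengths between
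$\g(\delta_k)/2$ and $\g(\delta_k)$. Put
\[
M=\lceil1/\h(\delta_k)\rceil,\qquad
A=\Big\lceil C_k\max\Big\{1,\sqrt{\h(\delta_k)/\g(\delta_k)}\Big\}\Big\rceil.
\]
If $C_k$ is large in terms of $\delta_{k-1}$, Lemma \ref{lem:lattice} provides
$(\theta_J,b_J)\in\mathcal L_{A,M}$ with $\theta_J$ in the middle half of $J$ and
$|b_J-b_{k-1}|\le\delta_{k-1}$ on $J$. Set $b_k=b_J$ on $J$. The limit
$b=\lim b_k$ satisfies $|b-b_k|\le2\delta_k$.

Let $U_k$ be the union of the discs of radius $5\delta_k$ centred at the points
$(x,\theta_Jx+b_J)$, $x\in X_M$. By Lemma \ref{lem:lattice}, the number of centres
is
\[
\lesssim M\min\{1/\g(\delta_k),AM\}\lesssim C_k/\varphi(\delta_k).
\]
We choose $\delta_k$ so that $C_k\chi(\delta_k)/\varphi(\delta_k)\le2^{-k}$. Then
$E=\limsup U_k$ has $\HH{\chi}(E)=0$.

Let $L=\limsup_k\bigcup_JB(\theta_J,\delta_k/8)$. Proposition \ref{pro:mtp} gives
$\HH{\g}(L)>0$. Note that $B(\theta_J,\delta_k/8)\subset J$. So if $\theta\in L$,
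then for infinitely many $k$ the part of the line $y=\theta x+b(\theta)$ above
$\bigcup_{x\in X_M}B(x,\delta_k)$ lies in $U_k$. By Proposition \ref{pro:mtp}
again, this line meets $E$ in positive $\HH{\h}$ measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Since $\g(r)/r$ is nonincreasing, $l_{j+1}\le l_j/2$. Let $L$ be a binary Cantor
set whose intervals of level $j$ have length $l_j$, with their endpoints removed.
The mass distribution principle gives $\HH{\g}(L)>0$.

The terms of the divergent series in \eqref{eq:D} are nonincreasing. So there
are levels $j_k$ with $j_k/j_{k-1}\to\infty$ such that $\rho_k=l_{j_k}$ satisfies
$\sum_k\h(\rho_k)=\infty$. Choose $x_k\in[0,1]$ so that the intervals
$B(x_k,\h(\rho_k))$ cover each point of $[0,1]$ infinitely often.

Put $b_0=0$. On each interval $J$ of level $j_{k-1}$, with midpoint $\theta_J$,
define
\[
b_k(\theta)=b_{k-1}(\theta_J)-(\theta-\theta_J)x_k.
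\]
Then $|b_k-b_{k-1}|\le\rho_{k-1}$ on $L$, so $b=\lim b_k$ satisfies
$|b-b_k|\le2\rho_k$. The lines $y=\theta x+b_k(\theta)$, $\theta\in J$, all pass
through one point with abscissa $x_k$. Hence, for all $\theta\in L$, the part of
the line $y=\theta x+b(\theta)$ above $B(x_k,\rho_k)$ lies in a fixed union $U_k$
of $O(2^{j_{k-1}})$ discs of diameter $\rho_k$.

By Proposition \ref{pro:mtp}, $E=\limsup U_k$ is an $F_{\h\g}$-set. Since
$\varphi\le\sqrt\g$ and $\sum_k2^{j_{k-1}-\gamma j_k/2}<\infty$, we have
$\HH{\varphi^\gamma}(E)=0$ for every $\gamma>0$.
\end{proof}

\section{A remark on the regularity of the dimension functions}\label{sec:irr}

When $\h=\g$, condition \eqref{eq:D} holds and $\varphi=\h^2$. The next example
shows that Theorem \ref{thm:main}(a) fails without regularity. It also shows that
for arbitrary doubling functions one cannot go beyond the function $\h\sqrt\g$
of \cite{MR12}.

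\begin{proposition}
There are a continuous, zero dimensional $\h$ with $\h(r)/r$ nonincreasing, and
an $F_{\h\h}$-set $E$, such that $\HH{\h^\gamma}(E)=0$ for all $\gamma>3/2$.
\end{proposition}

\begin{proof}
Start with $\delta_0=\h(\delta_0)=1$ and $b_0=0$. Suppose that $\delta_{k-1}$,
the value $h=\h(\delta_{k-1})$ and a step function $b_{k-1}$ on $[0,1)$ are given.
Let $M=\lceil2/h\rceil$, and let $\Theta_k\subset(0,1)$ be a finite $h$-dense set
of points near which $b_{k-1}$ is constant. Choose a large integer $n_k$, then a
very small $\rho_k<\min\{1/n_k,\delta_{k-1}/2\}$, and put $\delta_k=\rho_k/n_k$.
Define $\h=h$ on $[\rho_k,\delta_{k-1}]$ and $\h(r)=hr/\rho_k$ on
$[\delta_k,\rho_k]$. We require $\rho_k^{1/k}\le h/n_k$, which makes $\h$ zero
dimensional.

For $\theta_0\in\Theta_k$, cut $[\theta_0-\rho_k,\theta_0+\rho_k)$ into intervals
$J$ of length $\delta_k$. By Lemma \ref{lem:lattice}, with $A\sim\sqrt{n_k}$,
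there is $(\theta_J,b_J)\in\mathcal L_{A,M}$ with $\theta_0+\rho_k\theta_J\in J$
and $b_J\in[0,1]$. Put $b_k=b_{k-1}+\rho_kb_J$ on each $J$, and $b_k=b_{k-1}$
elsewhere. Let $b=\lim b_k$. If $\theta\in J$, $x_0\in X_M$ and $|x-x_0|<\rho_k$,
then
\[
\theta x+b(\theta)=\theta_0x+b_{k-1}(\theta_0)+\rho_k(\theta_Jx_0+b_J)+O(\delta_k).
\]
For each $x_0$, the number $\theta_Jx_0+b_J$ takes $O(AM)$ values. So all these
points $(x,\theta x+b(\theta))$ lie in a union $U_k$ of $C_kn_k^{3/2}$ discs of
diameter $\delta_k$, where $C_k$ does not depend on $n_k$ or $\rho_k$.

We have $\h(\delta_k)\le1/n_k$. Taking $n_k\ge(2C_k)^k$, we find that
$E=\limsup U_k$ is $\HH{\h^\gamma}$-null for every $\gamma>3/2$. Since
$\h(\rho_k)=h$, Proposition \ref{pro:mtp} applies both to the slopes in
$\limsup_k\bigcup_{\theta_0\in\Theta_k}B(\theta_0,\rho_k)$ and to their fibres.
Hence $E$ is an $F_{\h\h}$-set.
\end{proof}

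\end{document}
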